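\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pairs}{\mathsf{pairs}}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MIN}{\textsc{MinDisAgree}$[k]$}
\newcommand{\MAX}{\textsc{MaxAgree}$[k]$}
\title{Correlation Clustering with $k$ Clusters in Time $2^{O(k/\eps^2)}\,n\log^2 n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In correlation clustering with $k$ clusters, the edges of a complete graph on $n$ vertices are labeled $+$ or $-$, and one seeks a partition into at most $k$ parts that contradicts few labels. Giotis and Guruswami gave an approximation scheme for every fixed $k$. Karpinski and Schudy reduced its running time to $2^{O(k^6/\eps^2)}n^2$.

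We find a $(1+\eps)$-approximation in time $2^{O(k/\eps^2)}n\log^2 n$. For maximizing agreements we need time $2^{O(1/\eps^2)}n\log n$, whatever the value of $k$. The exponent $k/\eps^2$ cannot be lowered by a polynomial factor, for any trade-off between $k$ and $\eps$, unless 3-SAT with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$. In the other direction, any $2^{o(m)}$ algorithm for 3-SAT makes the dependence on $k$ subexponential for each fixed $\eps$.
\end{abstract}

\section{Introduction}

Suppose that every pair among $n$ items has been judged similar ($+$) or dissimilar ($-$). A clustering \emph{disagrees} with a $+$ pair that it separates and with a $-$ pair that it keeps together. It \emph{agrees} with all other pairs. A \emph{$k$-clustering} is a partition into $k$ parts, some of which may be empty. The problem \MIN\ asks for a $k$-clustering with the fewest disagreements, and \MAX\ for one with the most agreements. Both have approximation schemes for fixed $k$. This paper asks how the running time must grow with $k$ and with the accuracy $\eps$.

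\subsection{Previous and related work}

Bansal, Blum and Chawla~\cite{BBC} began the study of approximation algorithms for correlation clustering. With no limit on the number of clusters, minimizing disagreements is APX-hard~\cite{CGW}. The Pivot algorithm~\cite{ACN} has ratio $3$, and ratio $1.387$ was reached recently~\cite{GS}. A constant ratio is also possible when $k$ is part of the input~\cite{DGR}.

Giotis and Guruswami~\cite{GG} gave the first approximation scheme for \MIN. Its running time is $n^{O(100^k/\eps^2)}$, with $9^k$ in place of $100^k$ in the journal version. The best previous bound we know is $2^{O(k^6/\eps^2)}n^2$, due to Karpinski and Schudy~\cite{KS}. Ailon, Begleiter and Ezra~\cite{ABE} showed that a sublinear number of label queries suffices, but did not give an efficient algorithm. Ailon, Bhattacharya and Jaiswal~\cite{ABJ} derived a lower bound of $2^{\Omega(k/\mathrm{polylog}\,k)}$, for a fixed $\eps$, from the Exponential Time Hypothesis (ETH).

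\MAX\ is a dense constraint satisfaction problem. For fixed $k$ it therefore has schemes whose dependence on $\eps$ is $2^{O(1/\eps^2)}$~\cite{MS,Yar}, with a constant in the exponent that grows with $k$. For the related Max-$k$-Cut problem, $O(\eps^{-2}\log k)$ sampled vertices are now known to suffice~\cite{BK}.

Very recent preprints report that ETH is false, and derive subexponential exact algorithms for the unconstrained problem, parameterized by the number of disagreements~\cite{FS,KPS}. We have not verified this work. We assume neither ETH nor its negation, and state our connections to satisfiability as reductions.

\subsection{Our results}

The main result, Theorem~\ref{thm:main}, is an unconditional $(1+\eps)$-approximation for \MIN\ in time
\[ 2^{O(k/\eps^2)}\,n\log^2 n . \]
It improves on~\cite{KS} in both $k$ and $n$. For fixed $\eps$ it runs in polynomial time up to $k=O(\log n)$, instead of $k=O(\log^{1/6}n)$. For fixed $k$ and $\eps$ it reads only a vanishing fraction of the labels. The same tools handle \MAX\ in time $2^{O(1/\eps^2)}n\log n$, uniformly in $k$ (Theorem~\ref{thm:max}).

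Two reductions locate these bounds. Theorem~\ref{thm:hard} encodes a sparse Max-Cut instance on $\Omega(k/\eps^2)$ vertices in a single $(1+\eps)$-approximation, for every $k\ge2$ and every small $\eps$. Theorem~\ref{thm:sat} shows that if ETH fails, then for fixed $\eps$ the dependence on $k$ drops to $2^{\gamma k}$ for every $\gamma>0$. We do not know whether the failure of ETH also gives $2^{o(1/\eps^2)}$ for fixed $k$.

\paragraph{Conventions.}
Algorithms are randomized and succeed with probability at least $2/3$. Label queries, arithmetic operations and elementary random draws take unit time. Let $E$ be the set of $+$ edges on the vertex set $V$, and let $G$ be its adjacency matrix. Write $N(v)$ for the set of $+$ neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. Let $\score(Y)$ be the number of $+$ pairs inside $Y$ minus the number of $-$ pairs inside $Y$. If a clustering $\cC$ keeps $\pairs(\cC)$ pairs together, of which $\ins(\cC)$ are $+$ edges, then its number of disagreements is
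\begin{equation}\label{eq:cost}
\cost(\cC)=|E|+\pairs(\cC)-2\,\ins(\cC)=|E|-\sum_{C\in\cC}\score(C).
\end{equation}
We fix an optimal $k$-clustering $\cD=(D_1,\dots,D_k)$, of cost $\opt$, and write $D(v)$ for the cluster of $v$.

\section{Hardness of approximation with $k$ clusters}

\begin{theorem}\label{thm:hard}
For all $\Delta$ and $\gamma>0$ there is a constant $C$ with the following property. Let $\Gamma$ be a graph with $\ell$ vertices and maximum degree $\Delta$, and let $k\ge2$ and $\eps\le 1/C$ satisfy $k/\eps^2\ge C\ell$. In randomized polynomial time one can build an instance on at most $C\ell$ vertices such that, with probability $0.99$, the cost of any $(1+\eps)$-approximate solution of \MIN\ yields the maximum cut value of $\Gamma$ up to $\gamma\ell$. If $1/\eps^2\ge C\ell$, the same holds for $(1-\eps)$-approximate solutions of \MAX.
\end{theorem}

By Dinur's PCP theorem~\cite{Din} and the linear-size reductions of~\cite{PY}, 3-SAT with $m$ clauses reduces to this estimation problem with $\ell=m\,\mathrm{polylog}\,m$ and absolute constants $\Delta,\gamma$. We may split $k/\eps^2=\Theta(\ell)$ between $k$ and $\eps\le1/C$ as we please. So a running time of $2^{(k/\eps^2)^{1-c}}n^{O(1)}$ along any such split, with $c>0$, would solve 3-SAT in randomized time $2^{m^{1-\Omega(1)}}$.

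We first prove a lemma that the algorithm also needs. Call a nonempty set $K$ \emph{tight} if $|N[v]\triangle K|\le|K|/5$ for all $v\in K$. Similar lemmas are known for unconstrained clustering~\cite{CLLN} and for disjoint cliques~\cite{DGR}.

\begin{lemma}\label{lem:tight}
No optimal $k$-clustering splits a tight set.
\end{lemma}
\begin{proof}
Suppose $\cD$ separates $s$ pairs of $K$. Pick $a\in K$ uniformly and move all of $K$ into $D(a)$. A vertex $v\in K$ moves with probability $p_v=|K\setminus D(v)|/|K|$, and $\sum_v p_v=2s/|K|$. For each vertex outside $K$, the expected number of vertices of $K$ in its cluster is unchanged. So $\pairs$ grows by $s$ in expectation.

A separated pair $u,v\in K$ has $p_u+p_v\ge1$. Hence at most $\sum_v p_v|K\setminus N[v]|$ of the $s$ pairs are negative. The expected number of $+$ edges that become cut is at most $\sum_v p_v|N[v]\setminus K|$. Thus $\ins$ grows by at least $s-2s/5$ in expectation. By~\eqref{eq:cost} the expected cost falls by at least $s/5$, so $s=0$.
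\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $g=\min(\lfloor k/2\rfloor,\ell)$, or $g=1$ for \MAX. Split the vertices of $\Gamma$ into $g$ groups of size at most $m=\lceil\ell/g\rceil$. Group $i$ has two colors $i^+,i^-$. We first build a weighted problem in which each \emph{item} picks a color from its list. Constants $C_0\ge2\Delta$, $C_1$ and $b$ are large integers, chosen in this order.

\emph{Basic items.} Each vertex of group $i$ is an item with list $\{i^+,i^-\}$. Each edge $e$ between groups $i\ne j$ gives two items: $e^+$ with list $\{i^+,j^+\}$, and $e^-$ with list $\{i^-,j^-\}$. Let $\Gamma_i$ be the graph formed by group $i$, its internal edges, and the edges $ae^+,ae^-$ for each crossing edge $e$ with an endpoint $a$ in group $i$. It has at most $(1+2\Delta)m$ vertices and $2\Delta m$ edges. Given a coloring, let $s_i(u)$ be $1$, $-1$ or $0$ according as $u$ has color $i^+$, $i^-$ or neither. Put
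\[ Q_i=\sum_{uv\in\Gamma_i}(s_i(u)-s_i(v))^2\le 8\Delta m. \]
The signs of the vertices define a cut of $\Gamma$. An internal edge contributes $4$ to $\sum_iQ_i$ if it is cut, and $0$ otherwise. For a crossing edge $e$, the best color for $e^+$ contributes $5$ if some endpoint has sign $-$, and $1$ otherwise. The item $e^-$ is symmetric. Hence
\begin{equation}\label{eq:Q}
Q^*:=\max\sum_iQ_i=4\,\mathrm{maxcut}(\Gamma)+6\cdot\#\{\text{crossing edges}\}.
\end{equation}

\emph{Testers.} We measure $Q_i$ by random linear forms, as in the random embedding of $\ell_2$ into $\ell_1$~\cite{FLM}. For each $i$, add $m$ \emph{pinned} items with list $\{i^+\}$ and $C_1m$ \emph{testers} with list $\{i^+,i^-\}$. Let $B=C_0\lceil\sqrt m\rceil$. Each tester independently orients the edges of $\Gamma_i$ at random, and draws $\beta$ uniformly from $\{-B+\frac12,-B+\frac32,\dots,B-\frac12\}$. Its weight to $u\in\Gamma_i$ is the outdegree minus the indegree of $u$. Its weight to each pinned item of its group is $\beta/m$. All other weights are zero, so every weight lies in $[-C_0,C_0]$. Let $A$ be the maximum total weight of monochromatic pairs.

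Fix the colors of the basic items. A tester earns $\max(p^+,p^-)$, where $p^\pm$ is its total weight to color $i^\pm$. Both $p^+$ and $p^-$ have mean zero. Their difference is $\beta+\zeta$, where $\zeta$ is a sum with independent random signs, so that $\E\zeta^2=Q_i$ and $\E\zeta^4\le3Q_i^2$. For every integer $\zeta$,
\[ \E_\beta|\beta+\zeta|=\frac{B^2+\zeta^2-(|\zeta|-B)_+^2}{2B},\qquad (|\zeta|-B)_+\le\frac{\zeta^2}{4B}. \]
Therefore $4B\,\E\max(p^+,p^-)=B^2+Q_i-O(\Delta^2m/C_0^2)$.

Each tester's earning is subgaussian with parameter $O(B)$, and there are at most $3^{(1+2\Delta)m}$ vectors $s_i$. So the largest deviation, over all $s_i$, of the average earning from its mean has expectation $O(B\sqrt{\Delta/C_1})$. With $\Lambda=4B/(C_1m)$ we obtain
\begin{equation}\label{eq:A}
\E\,|\Lambda A-gB^2-Q^*|=gm\cdot O\bigl(\Delta^2/C_0^2+C_0^2\sqrt{\Delta/C_1}\bigr).
\end{equation}

\emph{Labels.} Replace each item by $b$ copies with the same list. Each color is then in at most $M=b(2+\Delta+C_1)m$ lists. Two copies with disjoint lists get the label $-$. Every other pair independently gets a random sign whose mean is the weight of the two items divided by $C_0$. Let $A'$ be the maximum total score of the color classes over all list colorings of the copies.

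The maximum \emph{expected} score is $b^2A/C_0$. For the lower bound, color all copies of an item alike. For the upper bound, pick one random copy of each item. Hoeffding's inequality, with a union bound over the at most $2^M$ possible classes of each color, gives $\E|A'-b^2A/C_0|=O(gM^{3/2})$. After multiplication by $\Lambda C_0/b^2$ this error is $gm/\sqrt b$ times a constant independent of $b$. Since $gm\le2\ell$, by~\eqref{eq:A} we can choose the constants so that, with probability $0.99$,
\begin{equation}\label{eq:Ap}
|\Lambda C_0b^{-2}A'-gB^2-Q^*|\le\gamma\ell.
\end{equation}

\emph{Enforcing the lists.} For each color add an \emph{anchor}: a $+$ clique on $5M$ new vertices, joined by $+$ edges to the copies that list this color and by $-$ edges to everything else. Anchors are tight, so $\cD$ keeps each of them whole. Suppose $q$ anchors share a cluster with another anchor. Call a copy \emph{stray} if its cluster has no anchor from its list. Call it \emph{crowded} if it is not stray and its cluster has several anchors. At most $qM$ copies are crowded.

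Give every anchor its own cluster, send each stray or crowded copy to an anchor from its list, and let the other copies follow their anchors. This uses $2g\le k$ clusters. The score between anchors rises by at least $25qM^2/2$. The score between a copy and the anchors rises by at least $5M$ if it is stray, and falls by at most $5M$ if it is crowded. The score among copies falls by at most $3M$ per stray or crowded copy, since such a copy leaves at most $2M$ positive neighbors and joins at most $M$ copies. The net gain is at least $(12.5-8)qM^2$, plus $2M$ per stray copy. By optimality $q=0$ and no copy is stray.

Thus $\opt$ equals a known number minus $A'$. From now on let $O(\cdot)$ depend on $\Delta$ and $\gamma$. The instance has $O(\ell)$ vertices and $\opt=O(gm^2)$. When $g=1$ the number of agreements is also $O(m^2)$. In both cases an approximate solution gives $A'$ up to $O(\eps gm^2)$, which adds $O(\eps\sqrt m\,\ell)$ to the error in~\eqref{eq:Ap}. The hypotheses give $\eps\sqrt m\le\sqrt{6/C}$. For large $C$ the theorem follows from~\eqref{eq:Q}.
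\end{proof}

\section{A faster PTAS for maximizing agreements}\label{sec:max}

\begin{theorem}\label{thm:max}
For all $k\ge2$ and $0<\eps\le1$, a $(1-\eps)$-approximation for \MAX\ can be found in time $2^{O(1/\eps^2)}n\log n$.
\end{theorem}

In this section and the next, all implied constants are absolute. We assume that $1/\eps$ is a sufficiently large integer and prove error bounds of $O(\eps)$. Rescaling $\eps$ then gives the theorems.

\subsection{Overview}

The \emph{profile} of a set $P$ is the vector $h_P(v)=|N(v)\cap P|$. We guess the profiles of the optimal clusters and then recover a clustering from them. The guess is a sparse sample, as in Maurey's empirical method (see~\cite{Bar}). We draw it in two stages, the first of which shows where to look for the second. This avoids paying a logarithmic number of bits for each sampled vertex. Both steps are stated in the generality needed for Section~\ref{sec:min}.

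\subsection{Guessing a profile}

Fix weights $\sigma(v)\ge|N[v]|$, and put $\lambda=\eps^{-2/3}$. A \emph{Poisson sample of intensity $r$} is a multiset in which the vertices $u$ have independent Poisson multiplicities with means $r(u)$. The relative entropy of such a sample with respect to one of intensity $r'$ is
\begin{equation}\label{eq:kl}
\sum_u\Bigl(r(u)\ln\frac{r(u)}{r'(u)}-r(u)+r'(u)\Bigr).
\end{equation}

\medskip\noindent\emph{Procedure} \textbf{Profile}$(\mu,t,z)$:

\noindent\underline{Input}: A distribution $\mu$ on $V$, a scale $t>0$ and an integer $z\ge1$. Put $w=\eps^2t$ and $w_0=\lambda w$.
\begin{enumerate}
\item Draw a Poisson sample $S_0$ of intensity $z\mu$. Let $h^0(v)=w_0|N(v)\cap S_0|$ and $H=\sum_vh^0(v)$.
\item Define $\nu(u)=H^{-1}\sum_{v\in N(u)}h^0(v)/\sigma(v)$, with $\nu=0$ if $H=0$. Define $\pi_u=zw\,\nu(u)$ and $w_u=\min(w_0,w/\sqrt{\pi_u})$.
\item Draw a Poisson sample $S_1$ of intensity $z(\mu+\nu)$. Return $\hat h(v)=\sum_{u\in S_1\cap N(v)}w_u$.
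\end{enumerate}

The measure $\nu$ has mass at most $1$. To draw from it, pick $v$ with probability $h^0(v)/H$, and return each neighbor of $v$ with probability $1/\sigma(v)$, or else nothing. We evaluate $w_u$ only on $S_1$. So the procedure takes expected time $O(zn)$, plus $O(z)$ draws from $\mu$.

\begin{lemma}\label{lem:profile}
Suppose that
\begin{equation}\label{eq:hyp}
|P|\le z\eps^2t\quad\text{and}\quad\mu(u)\ge e^{-\lambda}/(\eps^2t)\ \text{ for all }u\in P.
\end{equation}
There is a law for $(S_0,S_1)$, of relative entropy at most $5z$ with respect to the actual law, under which
\[ \E\sum_{v:\,\sigma(v)\ge t}\frac{(\hat h(v)-h_P(v))^4}{\sigma(v)^3}\le19\,\eps^4\sum_{u\in P}d(u). \]
\end{lemma}
\begin{proof}
Draw $S_0$ with intensity $1/w_0$ on $P$, and then $S_1$ with intensity $1/w_u$ on $P$. Both intensities vanish outside $P$.

In either stage, each $u\in P$ contributes at most $1/w$ to the first term of~\eqref{eq:kl}. Indeed, if its intensity is $1/w_0$, comparison with $z\mu(u)$ gives the bound $\lambda/w_0=1/w$. Otherwise its intensity is $\sqrt{\pi_u}/w$, and comparison with $z\nu(u)=\pi_u/w$ gives $(\sqrt{\pi_u}/w)\ln(1/\sqrt{\pi_u})\le1/w$. As $|P|\le zw$, the two stages cost at most $2z$ and $3z$. The chain rule gives $5z$.

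Fix $v$ and write $h=h_P(v)$. Given $S_0$, the variable $\hat h(v)$ has mean $h$. Its fourth central moment is $\sum w_u^3+3(\sum w_u)^2$, with sums over $u\in P\cap N(v)$. The first sum is at most $w_0^3h$. If $h^0(v)\ge h/2$, Cauchy--Schwarz gives $(\sum w_u)^2\le2h^0(v)\sum w_u^2$. The opposite event has probability at most $4w_0/h$, because $h^0(v)$ has mean $h$ and variance $w_0h$. On that event we use $(\sum w_u)^2\le w_0^2h^2$. Hence
\[ \E(\hat h(v)-h)^4\le13w_0^3h+6\,\E\Bigl[h^0(v)\sum_{u\in P\cap N(v)}w_u^2\Bigr]. \]
Since $w_u^2\nu(u)\le w/z$,
\[ \sum_{v:\,\sigma(v)\ge t}\frac{h^0(v)}{\sigma(v)^3}\sum_{u\in P\cap N(v)}w_u^2\le\frac H{t^2}\sum_{u\in P}w_u^2\nu(u)\le\eps^4H. \]
It remains to note that $w_0^3=\eps^4t^3$ and $\E H=\sum_vh_P(v)=\sum_{u\in P}d(u)$.
\end{proof}

\subsection{From profiles to a clustering}

A \emph{frame} consists of the weights $\sigma$ and of \emph{slots} $j=1,\dots,J$. Slot $j$ has a scale $t_j$, an integer capacity $m_j$, and a possibly empty \emph{core} $K_j\subseteq V$. The cores are disjoint. Let $F$ be the set of \emph{free} vertices, those in no core, and let $W=\sum_{v\in F}\sigma(v)$. The frame \emph{fits} $\cD$ via disjoint sets $P_j\subseteq F$ if the following hold.
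\begin{enumerate}
\item[(F1)] Each $K_j\cup P_j$ lies in a cluster $D_{i(j)}$. Also $|P_j|\le m_j\le2t_j-|K_j|$, and $\sigma\ge t_j$ on $P_j$.
\item[(F2)] All but $9\eps W$ of the $+$ edges inside clusters of $\cD$ lie inside some $K_j\cup P_j$.
\item[(F3)] The numbers $\xi_i=\sum_{j:\,i(j)=i}(m_j-|P_j|)$ satisfy $\sum_i\xi_i(|D_i|+\xi_i)\le2\eps W$.
\item[(F4)] $|F|\ge k/\eps$ and $W\ge|F|^2/k$.
\end{enumerate}

Let $\cX$ be the polytope of tuples $x=(x_1,\dots,x_J)$ of vectors in $[0,1]^V$ with the following properties. Outside $F$, the vector $x_j$ is the indicator of $K_j$. On $F$ it has sum at most $m_j$, and it vanishes where $\sigma(v)<t_j$. Finally $\sum_jx_j(v)\le1$ for all $v$. Write $Gx=(Gx_1,\dots,Gx_J)$, and define
\[ \Phi(x)=\tfrac12\langle x,Gx\rangle,\qquad\|g\|=\sum_{v\in F}\ \max_{j:\,t_j\le\sigma(v)}|g_j(v)|, \]
where an empty maximum is zero. For $x,y\in\cX$ we have
\begin{equation}\label{eq:norm}
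|\langle g,y-x\rangle|\le2\|g\|,\qquad\|Gx\|\le W,\qquad\|G(y-x)\|\le W.
\end{equation}
For integral $y\in\cX$, let $\mathsf{est}(y)$ be the unbiased estimate of $Gy$ obtained from the rows of $4J\eps^{-4}$ random members of each set $y_j$. Under (F1), each entry that occurs in the norm has variance at most $\eps^4\sigma(v)^2/J$. Thus $\E\|\mathsf{est}(y)-Gy\|\le\eps^2W$.

\medskip\noindent\emph{Procedure} \textbf{Complete}$(\hat h_1,\dots,\hat h_J)$:
\begin{enumerate}
\item Let $\eta=\eps^2$ and $T=\eps^{-3}$. Let $x^0$ be the tuple of indicators of the cores, and $g^0=\hat h+\mathsf{est}(x^0)$.
\item For $r=0,\dots,T-1$, find an integral $y^r\in\cX$ maximizing $\langle g^r,y\rangle$ over $\cX$, and set
\[ x^{r+1}=(1-\eta)x^r+\eta y^r,\qquad g^{r+1}=(1-\eta)g^r+\eta\,\mathsf{est}(y^r). \]
\item Independently add each $v\in F$ to $K_j$ with probability $x^T_j(v)$, or to no slot with the remaining probability. Cut the unassigned vertices into at most $k/\eps$ \emph{chunks} of size at most $\lceil\eps|F|/k\rceil$.
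\item Merge the $J$ slots and the chunks into $k$ clusters so as to minimize $\pairs$.
\end{enumerate}

The maximization in Step 2 is a transportation problem with $J+1$ sinks, so it has an integral optimum. Insert the vertices one at a time along shortest augmenting paths, keeping a heap for each ordered pair of sinks. This takes time $J^{O(1)}n\log n$. Step 4 is a dynamic program over subsets. The total time is $2^{O(J+k/\eps)}n\log n$.

Step 2 is the Frank--Wolfe method~\cite{FW}. We analyze it as if it had started at the unknown optimum, a device modeled on the fictitious cuts of Mathieu and Schudy~\cite{MS}.

\begin{lemma}\label{lem:complete}
Suppose the frame fits $\cD$ and $\|(\hat h_j-h_{P_j})_j\|\le3\eps W$. Then \textbf{Complete} returns a $k$-clustering of expected cost $\opt+O(\eps W)$.
\end{lemma}
\begin{proof}
Let $x^*\in\cX$ be the tuple of indicators of the sets $K_j\cup P_j$. Put $\tilde x^r=x^r+(1-\eta)^r(x^*-x^0)$. This sequence starts at $x^*$ and obeys the same recursion as $x^r$, so it stays in $\cX$. By induction,
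\[ \E\|g^r-G\tilde x^r\|\le3\eps(1-\eta)^rW+\eps^2W. \]
The choice of $y^r$ gives $\langle g^r,y^r-\tilde x^r\rangle\ge0$. Expanding $\Phi$ and using~\eqref{eq:norm},
\[ \Phi(\tilde x^{r+1})\ge\Phi(\tilde x^r)-2\eta\|g^r-G\tilde x^r\|-\eta^2W. \]
Summing over $r$ gives $\E\Phi(\tilde x^T)\ge\Phi(x^*)-9\eps W$. As $(1-\eta)^T\le\eps$, we also have $\Phi(x^T)\ge\Phi(\tilde x^T)-3\eps W$. Step 3 puts $\Phi(x^T)$ positive edges inside slots in expectation. By (F2), the output $\cC$ has $\E\,\ins(\cC)\ge\ins(\cD)-O(\eps W)$.

To bound $\pairs(\cC)$, fix $x^T$ and consider the following merge. Send slot $j$ to cluster $i(j)$, and send each chunk independently to cluster $i$ with probability $p_i$. Let $f_i=|D_i\cap F|$. The slots bring cluster $i$ at most $f_i+\xi_i$ free vertices in expectation. Since $\sum_i(f_i+\xi_i)\ge|F|$, we can choose the $p_i$ so that this stays true when the chunks are added.

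At most $\eps|F|^2/k\le\eps W$ pairs share a chunk. Apart from those, two free vertices meet no more often than if all free vertices chose their clusters independently. With $c_i=|D_i|-f_i$, we get
\begin{align*}
\E\,\pairs(\cC)&\le\eps W+\sum_i\Bigl(\binom{c_i}2+c_i(f_i+\xi_i)+\frac{(f_i+\xi_i)^2}2\Bigr)\\
&\le\pairs(\cD)+\eps W+\frac{|F|}2+\sum_i\xi_i(|D_i|+\xi_i).
\end{align*}
By (F3) and (F4) this is $\pairs(\cD)+O(\eps W)$. Now apply~\eqref{eq:cost}.
\end{proof}

\begin{lemma}\label{lem:trial}
Suppose the frame fits $\cD$, and each $(P_j,\mu_j,t_j,z_j)$ satisfies~\eqref{eq:hyp}. Run \textbf{Profile} independently for all slots, and then \textbf{Complete}. With probability at least $\frac18\exp(-10\sum_jz_j)$ the result has cost $\opt+O(\eps W)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the total, over all slots, of the sums in Lemma~\ref{lem:profile}. Under the product of the laws in that lemma, the event $\Sigma\le38\eps^4W$ has probability $q\ge1/2$. Let $p$ be its actual probability. The data processing inequality gives $5\sum_jz_j\ge q\ln(1/p)-\ln2$, so $p\ge\frac14\exp(-10\sum_jz_j)$. On this event, H\"older's inequality gives
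\[ \|(\hat h_j-h_{P_j})_j\|\le W^{3/4}\Sigma^{1/4}\le3\eps W. \]
Apply Lemma~\ref{lem:complete}, and then Markov's inequality to $\cost-\opt\ge0$.
\end{proof}

\subsection{The algorithm and its performance}

We must choose among candidates without reading all the labels. As in~\cite{ABE}, we estimate differences of costs.

\begin{lemma}\label{lem:select}
Given a clustering $\cC_0$ and $s$ candidates whose least cost is $c$, one can select a candidate of cost at most $c+O(\eps)(c+\cost(\cC_0))$, with probability $0.99$, in time $O(sn\eps^{-2}\log(2s))$.
\end{lemma}
\begin{proof}
The difference $\cost(\cC)-\cost(\cC_0)$ is a sum of terms $\pm1$ over the pairs that the two clusterings treat differently. There are at most $\cost(\cC)+\cost(\cC_0)$ such pairs. Using the sizes of the intersections of clusters, we can count them, or draw one uniformly, in time $O(n)$. So $O(\eps^{-2}\log(2s))$ draws per candidate estimate all the differences up to $\eps(\cost(\cC)+\cost(\cC_0))$. Select the smallest estimate.
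\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
A random $2$-clustering agrees with half of the pairs in expectation, so additive error $O(\eps n^2)$ suffices. Hashing the optimal clusters into $1/\eps$ buckets loses at most $\eps n^2$ agreements in expectation, so we may assume $k\le1/\eps$. If $n\le\eps^{-2}$, solve the problem exactly by dynamic programming over subsets.

Otherwise use $k$ slots with empty cores, $\sigma=t_j=n$, and $\mu_j$ uniform. Try all positive integers $z_j$ with sum at most $2\eps^{-2}$, and set $m_j=\lfloor z_j\eps^2n\rfloor$. For $z_j=\lfloor|D_j|/(\eps^2n)\rfloor+1$ the frame fits via $P_j=D_j$, condition~\eqref{eq:hyp} holds, and $W=n^2$. Repeat the experiment of Lemma~\ref{lem:trial} $2^{O(1/\eps^2)}$ times for each choice, and apply Lemma~\ref{lem:select} with any $\cC_0$.
\end{proof}

\section{A faster PTAS for minimizing disagreements}\label{sec:min}

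\begin{theorem}[Main]\label{thm:main}
For all $k\ge2$ and $0<\eps\le1$, a $(1+\eps)$-approximation for \MIN\ can be found in time $2^{O(k/\eps^2)}n\log^2n$.
\end{theorem}

\subsection{Idea behind the algorithm}

Lemma~\ref{lem:trial} has error $O(\eps W)$, so we need a frame with $W=O(\opt)$. We obtain one by freezing tight sets as cores, following the preclustering of~\cite{CLLN}. The weight $\sigma(v)$ will exceed the size of the optimal cluster of $v$. This lets us treat clusters of all sizes at once, whereas the algorithms of~\cite{GG,KS} postpone the small ones.

The remaining difficulty is that naming the cluster of a sampled vertex costs $\log k$ bits. We therefore cut each optimal cluster into at most $1/\eps$ pieces, each covered by a short random walk from a core or from a single \emph{seed} vertex. Few $+$ edges run between the pieces of a cluster. So we never guess which pieces belong together: Step 4 of \textbf{Complete} regroups them by size alone.

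\subsection{Algorithm for minimizing disagreements}

One step of our random walk moves from $v$ to a uniform element of $N[v]$. Let $\rho=2\lceil\eps^{-1/2}\rceil$. For a set $B$, let $\mu_B$ be the law of the endpoint of a walk that starts uniformly in $B$ and has length uniform in $\{0,\dots,\rho-1\}$. One draw takes time $O(\rho n)$.

\medskip\noindent\emph{Algorithm} \textbf{FastMinDisAg}$(k,\eps)$:

\noindent\underline{Input}: A labeling of the complete graph on $V$.\qquad\underline{Output}: A $k$-clustering.
\begin{enumerate}
\item Compute a clustering $\cC_0$ and disjoint tight sets, called \emph{atoms}, by Lemma~\ref{lem:atoms}.
\item For each power of two $L$ with $1\le L\le2n$, compute by sampling weights with
\begin{equation}\label{eq:sigma}
4(2d(v)+L)\le\sigma(v)\le16(2d(v)+L).
\end{equation}
Skip $L$ if this exceeds a time limit of $O(kn\log n)$. Otherwise run $2^{O(k/\eps^2)}$ independent trials:
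\begin{enumerate}
\item Let the cores be a uniformly random subfamily of the $k$ largest atoms. This determines $F$ and $W$. If $|F|<k/\eps$, record the best $k$-clustering that keeps the cores whole and apart, and end the trial.
\item Give each core $K$ a slot with $\mu_j=\mu_K$. Its scale is the least power of two that is at least $2|K|$.
\item Make each $a\in F$ a seed independently with probability $1/\sigma(a)$. Give it a slot with empty core and $\mu_j=\mu_{N[a]}$. Its scale is a uniformly random power of two in $[\eps\sigma(a),\sigma(a)]$.
\item For each slot choose $z_j\ge1$ with probability $2^{-z_j}$. End the trial if $\sum_jz_j>3k/\eps^2$. Put $u_j=\eps^2\min(t_j,W/(kt_j))$ and $m_j=\lfloor z_ju_j\rfloor$.
\item Run \textbf{Profile}$(\mu_j,t_j,z_j)$ for all $j$, then \textbf{Complete}, and record the result.
\end{enumerate}
\item Choose among the recorded clusterings by Lemma~\ref{lem:select}.
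\end{enumerate}

\subsection{Performance analysis of the algorithm}

\begin{lemma}\label{lem:atoms}
In time $O(kn\log^2n)$ one can find, with probability $0.9$, a clustering $\cC_0$ of cost $O(\opt)$, with any number of clusters, and disjoint tight sets such that $\sum|N[v]|=O(\opt)$, where the sum is over the vertices outside these sets.
\end{lemma}
\begin{proof}
Pivot repeatedly picks a uniform vertex $a$ of the unclustered set $X$ and makes $N[a]\cap X$ a cluster. Its expected cost is at most three times the unconstrained optimum~\cite{ACN}, and hence at most $3\opt$. Stop it after $\lceil4k\ln(10n)\rceil$ rounds and leave the remaining vertices as singletons. This defines $\cC_0$.

Put $s(X)=\sum_{v\in X}|N[v]\cap X|$. While $s(X)>|X|^2/(2k)$, a round removes at least $|X|/(2k)$ vertices in expectation. So with probability $0.99$ we reach a set with $s(X)\le|X|^2/(2k)$. The clustering $\cD$ keeps together at least $|X|^2/k$ ordered pairs of that set, counting equal pairs. Hence $2\opt\ge|X|^2/k-s(X)\ge s(X)$. It follows that the final singletons number at most $2\opt$ and span at most $\opt$ positive edges. By Markov's inequality, $\cost(\cC_0)\le61\opt$ with probability $0.94$.

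For $v$ in a cluster $C$ of $\cC_0$, let $c_0(v)=|N[v]\triangle C|$, so that $\sum_vc_0(v)=2\cost(\cC_0)$. In each pivot cluster $C$, mark every vertex with $c_0(v)>|C|/20$ and no vertex with $c_0(v)<|C|/40$. By Chernoff's bound, $O((n/|C|)\log n)$ random queries per vertex achieve this everywhere with probability $0.99$. That is $O(n\log n)$ queries per cluster.

If at most $|C|/20$ vertices are marked, the unmarked ones form an atom $K$. It is tight because $|N[v]\triangle K|\le|C|/10\le|K|/5$. In every pivot cluster, the vertices outside atoms number at most $20$ times the marked ones, and each marked vertex has $|C|\le40c_0(v)$. The last claim now follows from $|N[v]|\le|C|+c_0(v)$ and the bound on the number of singletons.
\end{proof}

Assume that Lemma~\ref{lem:atoms} succeeds. Let $L^*=\min_i|D_i|$, and consider the power of two $L$ with $L^*+1\le L<2(L^*+1)$. Moving a vertex to a smallest cluster does not improve $\cD$. By~\eqref{eq:cost} this gives
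\begin{equation}\label{eq:size}
|D(v)|\le2d(v)+L^*+1\le2d(v)+L\qquad\text{for all }v.
\end{equation}
To obtain~\eqref{eq:sigma}, query random vertices until $\Theta(\log n)$ neighbors of $v$ have been seen or $\Theta((n/L)\log n)$ queries have been made. By Chernoff's bound, with probability $0.99$ this estimates every $2d(v)+L$ within a factor $2$, using $O(n\log n/(2d(v)+L))$ queries for $v$. By~\eqref{eq:size} the total is $O(kn\log n)$, so this $L$ is not skipped.

By Lemma~\ref{lem:tight} each atom lies in one cluster of $\cD$. Call it \emph{dominant} if it forms more than half of that cluster. With probability at least $2^{-k}$, the cores in Step 2(a) are exactly the dominant ones among the $k$ largest atoms. Assume this too.

Define the \emph{scale} $\tau_i$ of a nonempty cluster $D_i$ as in Step 2(b) if it has a core, and as the least power of two that is at least $|D_i|$ otherwise. Then
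\begin{equation}\label{eq:scale}
|D_i|\le\tau_i\le4|D_i|\le\sigma(v)\qquad\text{for all }v\in D_i.
\end{equation}

\begin{lemma}\label{lem:W}
With $f_i=|D_i\cap F|$, we have $|F|^2/k\le\sum_if_i\tau_i\le W=O(\opt)$.
\end{lemma}
\begin{proof}
The first two inequalities follow from Cauchy--Schwarz and~\eqref{eq:scale}. Each vertex of a non-dominant atom $K$ has at least $4|K|/5$ negative edges in its cluster. So $\sum|K|^2\le\frac52\opt$ over those atoms. At most $k$ atoms are dominant, so the same bound holds for the atoms that are not among the $k$ largest. Since $|N[v]|\le6|K|/5$ on an atom $K$, Lemma~\ref{lem:atoms} gives $\sum_{v\in F}|N[v]|=O(\opt)$. Finally, $L\le4|D(v)|$ and $\sum_{v\in F}|D(v)|\le\sum_{v\in F}|N[v]|+2\opt$. Now use~\eqref{eq:sigma}.
\end{proof}

We next decompose a cluster $D$ with scale $t$ and $f$ free vertices, by a variant of the familiar region-growing technique. This is done only in the analysis. Start with $X=\{v\in D\cap F:\sigma(v)\le t/\eps\}$. To \emph{grow a piece} from a set $B_1$, put
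\[ B_{r+1}=B_r\cup\{v\in X:|N(v)\cap B_r|\ge\eps|B_r|\},\qquad b_r=|B_r|. \]
The total growth of $\sqrt{b_r}$ is at most $\sqrt f$. So some even $r$ with $2\le r\le\rho$ satisfies
\begin{equation}\label{eq:stop}
\sqrt{b_{r+1}}-\sqrt{b_{r-1}}\le\sqrt{\eps f}.
\end{equation}
The first such $B_r$ is the piece, and we remove it from $X$.

If $D$ has a core, first grow a piece from it. Then repeat the following. Discard vertices with fewer than $\eps t$ neighbors in $X$, one at a time, as long as there are any. If $X$ is now empty, stop. Otherwise choose any seed $a\in X$ and grow a piece from $N[a]\cap X$.

\begin{lemma}\label{lem:pieces}
However the seeds are chosen, the following hold.
\begin{enumerate}
\item[(i)] Each piece has at least $\eps t$ vertices, so there are at most $1/\eps$ pieces.
\item[(ii)] At most $9\eps\sum_{v\in D\cap F}\sigma(v)$ positive edges inside $D$ lie in no piece.
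\item[(iii)] On a piece grown from a core $K$ or a seed $a$, the law $\mu_K$ or $\mu_{N[a]}$, respectively, is at least $e^{-\lambda}/(\eps^2t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A core has more than $t/4$ vertices, so $b_1\ge\eps t$ in all cases. This proves (i).

For (ii), a free vertex that is not in the initial $X$ loses at most $t\le\eps\sigma(v)$ edges. Discarding loses at most $\eps tf$ edges. Now consider the removal of a piece $B_r$. A vertex of $X\setminus B_{r+1}$ has fewer than $\eps b_r$ neighbors in $B_r$. A vertex of $B_{r+1}\setminus B_r$ has fewer than $\eps b_r$ neighbors in $B_{r-1}$. By~\eqref{eq:stop} and $b_r\ge\eps f$, the other edges from $B_r$ to $X\setminus B_r$ number at most
\[ (b_r-b_{r-1})(b_{r+1}-b_r)\le2\sqrt{\eps fb_r}\cdot3\sqrt{\eps fb_r}. \]
So the removal loses at most $7\eps fb_r$ edges, and all removals lose at most $7\eps ft$. Now use~\eqref{eq:scale}.

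For (iii), let $\Sigma_r$ be the sum of the laws of the walk after $0,\dots,r-1$ steps. Every vertex $u$ of a piece has $|N[u]|\le t/\eps$, and $\Sigma_1\ge\eps/t$ on $B_1$. A vertex $v\in B_{r+1}\setminus B_r$ has at least $\eps^2t$ neighbors in $B_r$, so $\Sigma_{r+1}(v)\ge\eps^3\min_{B_r}\Sigma_r$. By induction the law in question is at least $\eps^{3\rho}/(\rho t)$ on the piece. This suffices for small $\eps$, because $\rho\ln(1/\eps)=o(\eps^{-2/3})$.
\end{proof}

\begin{lemma}\label{lem:fit}
Suppose $|F|\ge k/\eps$. With probability $2^{-O(k/\eps^2)}$, Steps 2(b)--(d) produce a frame that fits $\cD$, satisfies~\eqref{eq:hyp} in every slot, and has $\sum_jz_j\le3k/\eps^2$.
\end{lemma}
\begin{proof}
Fix a cluster $D$ of scale $t$. Call a set \emph{valid} if it is the seed set of some run of the decomposition. Consider a run in which each seed is uniform in the current $X$, which has at least $\eps t$ elements. It yields a given valid set of size $r\le1/\eps$ with probability at most $r!\,(\eps t)^{-r}$.

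Step 2(c) selects exactly this subset of $D$ with probability at least $\frac12(\eps/t)^r$, because $\sum_{v\in D}1/\sigma(v)\le1/4$. The ratio of the two bounds is at least $\frac12\eps^{3/\eps}$. Summing over valid sets, Step 2(c) selects a valid set in $D$ with at least this probability. These events are independent for different clusters.

Given valid sets in all clusters, fix corresponding runs. There are at most $k/\eps$ slots, and each seed receives the scale of its cluster with probability at least $\eps$. Suppose they all do. Let $P_j$ be the free part of the piece of slot $j$, and consider $z_j=\lfloor|P_j|/u_j\rfloor+1$. By Lemma~\ref{lem:W},
\[ \sum_jz_j\le\frac k\eps+\frac1{\eps^2}\sum_i\Bigl(\frac{f_i}{\tau_i}+\frac{kf_i\tau_i}W\Bigr)\le\frac{3k}{\eps^2}. \]
So Step 2(d) chooses these values with probability at least $2^{-3k/\eps^2}$.

Then $|P_j|\le m_j\le|P_j|+u_j$, which with~\eqref{eq:scale} gives (F1). Lemma~\ref{lem:pieces} gives (F2) and, since $u_j\le\eps^2t_j$, also~\eqref{eq:hyp}. We have $\xi_i\le\eps\min(\tau_i,W/(k\tau_i))$, so $\xi_i(|D_i|+\xi_i)\le2\eps W/k$, which gives (F3). Lemma~\ref{lem:W} gives (F4).
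\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ and the cores as above. If $|F|<k/\eps$, Step 2(a) records an optimal clustering, since dominant atoms lie in distinct clusters. It takes time $2^{O(k/\eps)}n$, by dynamic programming over subsets of $F$. Otherwise, by Lemmas~\ref{lem:trial}, \ref{lem:W} and~\ref{lem:fit}, a trial records a clustering of cost $(1+O(\eps))\opt$ with probability $2^{-O(k/\eps^2)}$. So some trial does so with probability $0.99$. Step 3 loses a further $O(\eps)\opt$.

There are $O(\log n)$ values of $L$, and each trial takes expected time $2^{O(k/\eps^2)}n\log n$. Steps 1 and 3 also fit in the stated bound. Stopping the algorithm at $100$ times the bound on its expected time leaves a success probability above $2/3$.
\end{proof}

\section{Complexity for many clusters}

For fixed $\eps$, the guessing in the algorithm can be handed to a satisfiability solver. The point is to keep the formula of size $O(k)$, with no factor $\log k$.

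\begin{theorem}\label{thm:sat}
Suppose 3-SAT with $m$ clauses can be decided in randomized time $2^{o(m)}$. Then for all fixed $\eps,\gamma>0$, a $(1+\eps)$-approximation for \MIN\ can be found in time $O(2^{\gamma k}n^c)$, where $c$ is an absolute constant.
\end{theorem}

We use the weak regularity lemma of Frieze and Kannan~\cite{FK} in the following form. For each $\theta>0$, the vertex set $U$ of a graph can be split into $O_\theta(1)$ classes so that any two subsets with equally many vertices in every class span the same number of edges up to $\theta|U|^2$. The partition can be found in time $O_\theta(|U|^{O(1)}\log(1/p))$ with failure probability $p$.

\begin{proof}
Choose $R$ large in terms of $\gamma$, then $\delta$ small in terms of $\eps/R$, and later $\kappa$. We use Section~\ref{sec:min} with $\delta$ in place of $\eps$. The notation $O^*(\cdot)$ hides factors that depend on the constants chosen so far. To \emph{guess} means to try all possibilities. We skip guesses that violate the size bounds below, and output the best clustering found. Each use of Markov's inequality is made with failure probability $0.01$.

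\emph{Cores.} Compute the atoms, and guess $\opt$ and $L$. Among the $k$ largest atoms, call $K$ \emph{big} if $|K|^2\ge R\,\opt/k$. The cores are now the big dominant atoms. At most $5k/(2R)$ big atoms are not dominant, so there are $2^{O(k\log R/R)}$ guesses for the cores. If $F$ is empty, the cores form $\cD$. Otherwise Lemma~\ref{lem:W} holds, by the same proof, with $W=O(R\,\opt)$. In particular each core has size $\Omega(|F|/k)$.

\emph{Slots.} Take $1/\delta$ independent samples of $F$, each containing $v$ with probability $\min(1,\delta^{-3}/\sigma(v))$. Create the slots of the cores as before. For each sampled $a$, create a seed slot for every power of two in $[\delta\sigma(a),\sigma(a)]$. Put
\begin{gather*}
\omega_j=t_j+W/|F|,\qquad\bar\sigma(v)=\sigma(v)+W/|F|,\\
U_j=\{v\in F:\ t_j\le\sigma(v)\le t_j/\delta,\ \mu_j(v)\ge e^{-\lambda}/(\delta^2t_j)\}.
\end{gather*}
Then $\bar\sigma(F)=2W$ and $|U_j|=O^*(t_j)$.

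Decompose each cluster, taking its $r$th seed from the $r$th sample. If that sample misses $X$, discard all of $X$. This has probability at most $e^{-1/\delta}$ per round, so it loses at most $\delta W$ further edges in expectation. Also discard the pieces of all clusters of scale below $\delta|F|/k$. These clusters have no cores, and at most $\delta|F|^2/k\le\delta W$ edges are lost. By Lemma~\ref{lem:pieces} we obtain disjoint sets $P_j\subseteq U_j$, empty for unused slots, such that the pieces $Y_j=K_j\cup P_j$ contain all but $O(\delta W)$ of the $+$ edges inside clusters.

We need known bounds $s_j$ with $|P_j|\le s_j\le t_j$. For a seed slot let $s_j=t_j$. For the slots of the cores guess the integers $z_j=\lfloor|P_j|\omega_jk/(RW)\rfloor$, and let $s_j=\min(t_j,(z_j+1)RW/(k\omega_j))$. As $\sum z_j\le2k/R$, there are $2^{O(k\log R/R)}$ guesses. We may assume that
\begin{equation}\label{eq:mass}
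J=O^*(k),\qquad\sum_js_j\omega_j=O^*(W),\qquad\sum_j\bar\sigma(U_j)=O^*(W).
\end{equation}
For the seed slots these bounds hold in expectation, because $\sum_v1/\sigma(v)\le k$ and a seed $a$ contributes $O^*(\sigma(a)\bar\sigma(a))$ to each of the two sums. For the cores only the last bound needs proof. The measure $v\mapsto|N[v]|$ is stationary for the walk, and $|K|\le\frac54|N[v]|$ on each core $K$. Hence $\sum_K|K|^2\mu_K(v)\le\frac54\sigma(v)$ for every $v$. If $v\in U_j$, the term of $K_j$ is at least $\sigma(v)/O^*(1)$. So $v$ lies in $U_j$ for only $O^*(1)$ cores.

\emph{Menus.} Choose $\kappa\le\delta/2$ with $\kappa\sum_js_j\omega_j\le\delta W$. Partition $U_j$ by weak regularity with error $\kappa^2t_j^2$, and refine by the value of $\lfloor|N(v)\cap K_j|/(\kappa t_j)\rfloor$. Call the resulting $O^*(1)$ classes the \emph{bins} of slot $j$. Let $\val_j(P)=\score(K_j\cup P)-\score(K_j)$.

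Consider subsets of $U_j$ of size at most $s_j$. Since $\min(\kappa^2t_j^2,s_j^2)\le\kappa s_jt_j$, two of them with the same bin counts have values within $4\kappa s_jt_j$. Deleting a vertex changes the value by at most $2t_j$. If slot $j$ has $b$ bins, delete at most $\kappa s_j$ vertices from $P_j$ to make all its bin counts multiples of $\lceil\kappa s_j/b\rceil$. This loses at most $\delta W$ edges in total. The \emph{menu} of slot $j$ contains one subset of $U_j$ for each feasible vector of such counts with sum at most $s_j$. It has $O^*(1)$ entries.

\emph{Patterns.} Call a core \emph{huge} if it has more than $|F|/\delta$ vertices. By Lemma~\ref{lem:pieces}(i), its cluster contains only one piece. All other nonempty pieces have sizes between $\delta^2|F|/(2k)$ and $2|F|/\delta$. The \emph{size class} of such a piece is $\lfloor\log_{1+\delta}|Y_j|\rfloor$. The \emph{pattern} of a cluster without a huge core is the multiset of size classes of its pieces. A cluster has at most $1/\delta$ pieces, with size ratios at most $2/\delta$, so there are $O^*(\log k)$ patterns. Guess the number of clusters of each pattern, in $2^{O^*(\log^2k)}$ ways. Guess also $\sum_j\val_j(P_j)$ and $\sum_j|P_j|$.

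It suffices to find menu entries $Q_j$ and disjoint sets $P'_j\subseteq U_j$ such that:
\begin{enumerate}
\item[(a)] the nonempty sets $K_j\cup Q_j$ without huge cores have the guessed multiset of size classes;
\item[(b)] $\sum_j\val_j(Q_j)\ge\sum_j\val_j(P_j)-O(\delta W)$ and $\sum_j|Q_j|\ge\sum_j|P_j|-O(\delta|F|)$;
\item[(c)] no bin count of $P'_j$ exceeds that of $Q_j$, and $\sum_j\omega_j(|Q_j|-|P'_j|)=O(\delta W)$.
\end{enumerate}
Indeed, let $\cP$ be the partition into the pieces $Y_j$ and singletons, and define $\cP'$ likewise from the sets $K_j\cup P'_j$. Let $\Xi$ be the number of pairs that $\cD$ keeps together and $\cP$ separates. By~\eqref{eq:cost}, $\cost(\cP)+\Xi\le\opt+O(\delta W)$. By (b) and (c), $\cost(\cP')\le\cost(\cP)+O(\delta W)$, and $\cP'$ leaves at most $O(\delta|F|)$ more vertices outside its pieces than $\cP$ does.

Group the new pieces according to the guessed patterns, using the classes in (a), and give each piece with a huge core its own cluster. Each new piece is at most $1+\delta$ times as large as the piece it replaces. Then add the remaining vertices one at a time to a smallest cluster, which minimizes the number of new pairs. One alternative is to put them in the places of the old singletons, and to send each surplus vertex to cluster $i$ with probability $f_i/|F|$. So the merging joins at most $(1+\delta)^2\Xi+O(\delta)\sum_if_i\tau_i$ pairs. The final cost is at most $(1+O(\delta R))\opt\le(1+\eps)\opt$.

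\emph{The formula.} Index coordinates by the $q=O^*(k)$ bins. For $v\in F$, let $\cZ_v$ be the convex hull of $0$ and the vectors $\omega_je_B$, where $B$ is a bin of slot $j$ containing $v$. Then $\cZ=\sum_v\cZ_v$ is the set of weighted bin loads of fractional assignments. Let $z(Q)$ have coordinates $\omega_j|Q_j\cap B|$. If $\|(z(Q)-z)_+\|_1=O(\delta W)$ for some $z\in\cZ$, then (c) has a fractional solution, and a maximum-weight flow finds an integral one.

Draw $M$ vertices independently with probabilities $\bar\sigma(v)/(2W)$. Let $\hat\cZ$ be the sum of the sets $\frac{2W}{M\bar\sigma(v)}\cZ_v$ over the draws. Each summand lies in the $\ell_1$ ball of radius $2W/M$. On $[-1,1]^q$, the support function of $\hat\cZ$ is an unbiased estimate of that of $\cZ$, and both are $2W$-Lipschitz in $\ell_\infty$. Apply Hoeffding's inequality on a net of size $O(1/\delta)^q$. For a large enough $M=O^*(k)$, the two support functions differ by at most $\delta W$ with probability $0.99$. Then $\cZ$ and $\hat\cZ$ are within Hausdorff distance $\delta W$ in $\ell_1$. By the Shapley--Folkman lemma, every point of $\hat\cZ$ is a sum in which all but $q$ terms are extreme points. It is therefore within $2qW/M\le\delta W$ of a point $\hat z$ obtained by assigning each draw wholly to at most one bin.

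Introduce a Boolean variable for each menu entry and for each incidence between a draw and a bin. By~\eqref{eq:mass} and Markov's inequality there are $O^*(k)$ variables. Require one entry per slot, at most one bin per draw, conditions (a) and (b), and $\|(z(Q)-\hat z)_+\|_1=O(\delta W)$. The entries with the bin counts of the $P_j$ extend to a solution, and any solution yields (a)--(c).

Multiply the second inequality of (b) by $W/|F|$. Then (b) and the coordinates of $z(Q)-\hat z$ involve $O^*(k)$ coefficients, of total absolute value $O^*(W)$ by~\eqref{eq:mass}. Round them to multiples of a unit $W/O^*(k)$, with total error at most $\delta W$, and write them in unary. Express the positive part in each bin of slot $j$ by a unary slack variable of range $s_j\omega_j$. Every constraint now compares two counts of bits, and the total number of bits counted is $O^*(k)$. Counting has circuits of linear size, so we obtain a 3-CNF with $O^*(k)$ clauses.

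By hypothesis and self-reduction, a satisfying assignment can be found in time $2^{o(k)}$. The total running time is $2^{O(k\log R/R)+o(k)}n^{O(1)}$, as required.
\end{proof}

\end{document}
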